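\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[subsection]{Definition}
\newtheorem{rmk}[subsection]{Remark}
\newtheorem{const}[subsection]{Construction}

\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rD}{\mathrm{D}}
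\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\colim}{\mathop{\mathrm{colim}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\lSch}{\mathrm{lSch}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\lc}{\mathrm{lc}}
\newcommand{\letale}{\mathrm{l\acute{e}t}}
\newcommand{\ket}{\mathrm{k\acute{e}t}}
\newcommand{\et}{\mathrm{\acute{e}t}}

\begin{document}
\title[Finiteness and Verdier duality for log schemes]{Finiteness and Verdier duality for Kummer \'etale and log \'etale cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We add biduality, absolute purity, and finiteness theorems to the six-functor formalism for Kummer \'etale cohomology of fs log schemes over a quasi-excellent base. No morphism is required to be exact, vertical, or log smooth. Direct images and duals of constructible complexes need not be constructible, but we prove that they become so after a log blow-up. This is deduced from a theorem on log \'etale sheaves: there are explicit subcategories of the log \'etale derived categories that are stable under all six operations and on which Verdier duality is an involution. We also show that the Kummer \'etale derived categories contain no such subcategories.
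\end{abstract}
\maketitle

\section{Introduction}

Building on the work of Fujiwara, Kato, and Nakayama \cite{Nak1}, \cite{Ill}, \cite{Nak2}, Park \cite[Theorem 1.1]{Par} recently obtained a six-functor formalism for the Kummer \'etale derived categories $\rD_\ket(-,\Lambda)$. It includes the projection formula, base change when one of the two morphisms is exact, Poincar\'e duality for vertical exact log smooth morphisms, and Lefschetz duality for log smooth morphisms to a scheme with trivial log structure.

For schemes, Grothendieck's formalism has three further parts: the six operations preserve constructibility, constructible complexes satisfy biduality, and absolute purity holds. Gabber \cite{ILO} proved these for quasi-excellent schemes. They are not treated in \cite{Par}, and the first of them is false for log schemes as it stands. For example, if $\iota$ is the inclusion of the punctured diagonal in the affine plane with its toric log structure, then the stalk of $\iota_*\Lambda$ at the origin has infinite rank. In this paper, we find the correct logarithmic form of all three statements and prove it in the generality of Gabber's theorems.

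Let $\lSch_B$ be the category of fs log schemes of finite type over a scheme $B$. An object of $\rD_\ket(X,\Lambda)$ is called \emph{constructible} if it is locally constant with perfect values on each member of a finite partition of $X$ into locally closed subschemes. If $B$ is quasi-excellent with a dimension function $\delta$, then we have Gabber's dualizing complex $K_{\ul{X}}$ on the underlying scheme of $X\in\lSch_B$. We set
\[
K_X:=\epsilon^!K_{\ul{X}},
\quad
\D_X:=\ul{\Hom}(-,K_X),
\]
where $\epsilon\colon X\to \ul{X}$ forgets the log structure. Dimension functions exist on regular schemes, and they exist \'etale locally on every quasi-excellent scheme. Whenever a statement mentions $\D$ or $\delta$, it is understood that one has been chosen on $B$.

\begin{thm}
\label{intro.1}
Let $B$ be a finite dimensional quasi-excellent noetherian scheme, and let $\Lambda$ be a noetherian commutative ring killed by an integer invertible on $B$. Then $\rD_\ket(-,\Lambda)$ has the following properties on $\lSch_B$.
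\begin{enumerate}
\item[\textup{(1)}] \emph{Biduality.}
For every $X$ and every constructible complex $\cF$ on $X$, the morphism $\cF\to \D_X\D_X\cF$ is an isomorphism.
\item[\textup{(2)}] \emph{Duality for arbitrary morphisms.}
Let $f\colon X\to S$ be separated, and let $\cF$ and $\cG$ be constructible complexes on $X$ and $S$. Then
\[
f^!\cG\simeq \D_Xf^*\D_S\cG,
\quad
f_!\D_X\cF\simeq \D_Sf_*\cF.
\]
\item[\textup{(3)}] \emph{Absolute purity.}
Let $f\colon X\to S$ be any separated morphism of connected log regular fs log schemes, let $j\colon X-\partial_SX\to X$ be the inclusion of the locus where $f$ is vertical, and set $d:=\delta(X)-\delta(S)$. Then
\[
f^!\cG\simeq j_\sharp j^*f^*\cG(d)[2d]
\]
for every locally constant complex $\cG$ with perfect values.
\item[\textup{(4)}] \emph{Finiteness after a log blow-up.}
Let $f\colon X\to S$ be any morphism such that $S$ has a chart. Let $\cF$ be a constructible complex on $X$, and let $\cG$ and $\cH$ be constructible complexes on $S$. Then there is a log blow-up $S'\to S$ such that
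\[
f'_*(\cF\vert_{X\times_SS'}),
\quad
\ul{\Hom}(\cG\vert_{S'},\cH\vert_{S'}),
\quad
\D_{S'}(\cG\vert_{S'})
\]
are constructible, where $f'$ is the pullback of $f$. The same then holds for every log blow-up of $S'$.
\item[\textup{(5)}] \emph{Sharpness.}
Let $B$ be the spectrum of a separably closed field, and let $\Lambda=\F_\ell$. The log blow-up in \textup{(4)} cannot be omitted, even for a strict immersion. Moreover, no system of full subcategories of the $\rD_\ket(X,\Lambda)$ contains $\Lambda$, satisfies biduality, and is stable under $\otimes$ and under $f^*$ and $f_*$ for exact $f$.
\end{enumerate}
\end{thm}

The proof is completed in \S\ref{proof}. The theorem relates to earlier work as follows.
\begin{itemize}
\item For trivial log structures, (1)--(4) are Gabber's theorems, which we use. Already in this case, finiteness fails for general noetherian schemes \cite[Exp.\ XIX]{ILO}.
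\item We know of no earlier form of (1) and (2) for general fs log schemes. Note that they hold although $\D_X\cF$ and $f_*\cF$ need not be constructible.
\item For log smooth $f$, the formula in (3) is known for arbitrary $\cG$ if $f$ is exact and vertical or if $S$ has trivial log structure \cite[Theorem 1.1(9),(10)]{Par}; see also \cite[Theorem 7.5]{Nak1}. For locally constant coefficients on a log regular base, (3) removes log smoothness, exactness, and verticality. As for schemes, it does not extend to arbitrary $\cG$.
\item Nakayama \cite[5.5]{Nak1} proved constructibility for $f_!$ under an injectivity hypothesis on the characteristic sheaves. Part (4) concerns $f_*$ for non-proper morphisms, internal Hom, and duals.
\end{itemize}

By (5), the full formalism cannot exist in the Kummer \'etale topology. Our main result is that it does exist in the log \'etale topology, where $\kappa^*\colon \rD_\ket(X,\Lambda)\to\rD_\letale(X,\Lambda)$ is fully faithful and proper base change is unconditional. The price is one new kind of sheaf. Two sections $a,b$ of $\ol{\cM}_X$ define a closed subset $\{a\ll b\}$ of the valuative space of $X$, on which $b$ exceeds every multiple of $a$. We call a complex \emph{log constructible} if it is locally built from the constant sheaves on such subsets using $\otimes$, $f_!$, cones, and retracts (Definition \ref{lc.1}).

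\begin{thm}
\label{intro.2}
Let $B$ and $\Lambda$ be as in Theorem \ref{intro.1}. The thick subcategories $\rD^\lc(X,\Lambda)\subset \rD_\letale(X,\Lambda)$ of log constructible complexes, for $X\in\lSch_B$, have the following properties.
\begin{enumerate}
\item[\textup{(1)}] Log constructibility is log \'etale local. If $\cF\in\rD_\ket(X,\Lambda)$ is constructible, then $\kappa^*\cF$ is log constructible. If $X$ has trivial log structure, then log constructible means constructible.
\item[\textup{(2)}] They are stable under $\otimes$ and $\ul{\Hom}$, under $f^*$ and $f_*$ for every morphism $f$, and under $f_!$ and $f^!$ for every separated morphism $f$.
\item[\textup{(3)}] The functor $\D_X$ is an involution of $\rD^\lc(X,\Lambda)$. It exchanges $f_!$ with $f_*$ and $f^*$ with $f^!$.
\item[\textup{(4)}] They form the smallest system of thick subcategories that contains $\Lambda$, satisfies \textup{(2)}, and for which membership is strict \'etale local.
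\end{enumerate}
\end{thm}

The main new ingredient is a purity theorem for the strata cut out by the relations $\ll$ (Proposition \ref{pur.1}), which we prove by convex geometry. These strata are modeled on the space of ratios of Kato, Nakayama, and Usui \cite{KNU}. To pass from log regular schemes to the general case, we adapt Gabber's argument with prime-to-$\ell$ uniformization \cite[Exp.\ XIII]{ILO}, in the form given by Cisinski and D\'eglise \cite[Lemma 6.2.7]{CD}. Biduality itself is easier. It is obtained by pushing forward to schemes, an idea that comes from the study of reflexive sheaves on adic spaces by Gaisin--Welliaveetil \cite{GW} and Hansen \cite{Han}. We do not use motives.

\subsection*{Organization of the paper}
In \S\ref{pre}, we collect known results and discuss $f_!$. In \S\ref{cell} and \S\ref{lc}, we introduce cells and log constructible complexes. In \S\ref{dual}, we prove biduality and absolute purity. In \S\ref{pur}, we compute the dual of a cell in the presence of regularity. In \S\ref{fin}, we show that duality preserves log constructibility. In \S\ref{proof}, we deduce Theorems \ref{intro.1} and \ref{intro.2}.

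\subsection*{Convention}
We fix $B$ and $\Lambda$ as in Theorem \ref{intro.1} and omit $\Lambda$ from the notation for categories. Log schemes belong to $\lSch_B$, apart from strict localizations and geometric points. Fiber products are fs, and our terminology follows \cite{Ogu}. Charts are global charts by fs monoids. Subschemes carry the induced log structure, and $X^\triv$ is the open subscheme where the log structure is trivial. All functors are derived. The letter $\tau$ stands for $\ket$ or $\letale$, and $u_\sharp$ is the left adjoint of $u^*$ for $u\colon U\to X$ in $X_\tau$.

\section{Exceptional direct images}
\label{pre}

We will use the following known results.
\begin{enumerate}[(A)]
\item The functor $\kappa^*$ is fully faithful \cite[Proposition 5.4(2)]{Nak2}, \cite[Proposition 2.5]{Par}. A log blow-up $p$ induces an equivalence of log \'etale topoi, and $\id\simeq p_*p^*$ on $\rD_\ket$ \cite[Theorem 6.2]{Ill}. A strict finite universal homeomorphism induces an equivalence of Kummer \'etale topoi \cite[2.8]{Ill}. Applying this to all log blow-ups gives the same for log \'etale topoi.
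\item The functors $f_*$ preserve colimits. For a strict closed immersion $i$ with open complement $j$, we have a fiber sequence $j_\sharp j^*\to\id\to i_*i^*$ \cite[Propositions 2.6, 2.7]{Par}.
\item Let $f$ be proper, and let $g$ be a morphism of noetherian fs log schemes with the same target. The base change morphism $g^*f_*\to f'_*g'^*$ is an isomorphism if $\tau=\letale$, or if $\tau=\ket$ and one of $f$, $g$ is exact \cite[Theorem 5.1]{Nak1}, \cite[Theorem 6.1]{Nak2}, \cite[Theorem 2.8(1)]{Par}.
\item For a strict localization $B_{(b)}$ of $B$, the log \'etale cohomological dimension of $X\times_BB_{(b)}$ is finite. Its cohomology is the colimit of that of $X\times_BB'$ over the \'etale neighborhoods $B'$ of $b$ \cite[Theorem 7.2]{Nak2}, \cite[Propositions 2.2, 2.4]{Par}.
\item We have $R^q\epsilon_*\Lambda\simeq \bigwedge^q\ol{\cM}_X^\gp\otimes\Lambda(-q)$ \cite[Theorem 2.4]{KN}. In particular, $\epsilon_*\Lambda$ is constructible. The Kummer \'etale topos of a geometric point $\ol{x}$ with its induced log structure is the classifying topos of $I_{\ol{x}}:=\Hom(\ol{\cM}_{\ol{x}}^\gp,\widehat{\Z}'(1))$, where $\widehat{\Z}'(1)$ is the limit of the groups of roots of unity of order invertible at $\ol{x}$ \cite[\S4]{Ill}.
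\item If $X$ is log regular and $j\colon X^\triv\to X$, then $\Lambda\simeq j_*\Lambda$ in $\rD_\ket(X)$ \cite[Theorem 7.4]{Ill}. Every log \'etale $X$-scheme is again log regular, so by (A) this also holds in $\rD_\letale(X)$.
\item If $S$ has a chart $P$, then every morphism $X\to S$ becomes exact after pullback along a suitable log blow-up of $\A_P$ \cite[Theorem III.2.6.7]{Ogu}.
\end{enumerate}

\begin{const}
\label{pre.1}
Let $f\colon X\to S$ be separated. A Nagata compactification of $\ul{f}$ gives a factorization
\[
X\xrightarrow{g}\ul{X}\times_{\ul{S}}S\xrightarrow{j}\ol{X}\xrightarrow{p}S,
\]
where $\ul{g}$ is the identity, $j$ is an open immersion, and $p$ is strict and proper. We set $f_!:=p_*j_\sharp g_*$. By (B), it has a right adjoint $f^!$. For $\tau=\ket$, these are the functors of \cite[Theorem 1.1(6)]{Par}.
\end{const}

Call a morphism \emph{elementary} if it is a composite of separated strict \'etale morphisms, finite Kummer \'etale morphisms, and, when $\tau=\letale$, log blow-ups. Elementary morphisms are stable under pullback and finite disjoint unions of the sources. By the chart criterion \cite[Theorem IV.3.3.1]{Ogu}, every object of $X_\tau$ has a strict \'etale covering by objects elementary over $X$. Hence the elementary objects generate the topos.

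\begin{lem}
\label{pre.2}
Up to isomorphism, $f_!$ is independent of the compactification and compatible with composition. It satisfies the projection formula. It commutes with arbitrary base change if $\tau=\letale$ and with Kummer \'etale base change if $\tau=\ket$. If $u$ is elementary, then $u_!\simeq u_\sharp$ and $u^!\simeq u^*$.
\end{lem}
\begin{proof}
Let $q$ be proper, let $j$ be an open immersion with the same target, and let $q'$, $j'$ be their pullbacks. Then $j_\sharp q'_*\simeq q_*j'_\sharp$ by (B) and (C). For strict morphisms, independence and composition follow from this by Deligne's argument \cite[Exp.\ XVII, \S5.1]{SGA4}. It also follows that $h_!q'_*\simeq q_*h'_!$ for strict separated $h$. For a composite $X\to Y\to S$, apply this to
\[
q\colon Y\to\ul{Y}\times_{\ul{S}}S,
\quad
h\colon \ul{X}\times_{\ul{S}}S\to\ul{Y}\times_{\ul{S}}S
\]
to get the composition law in general. Base change now follows from (C).

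For the projection formula, we may assume that $f$ is proper. Both sides of $f_*\cF\otimes\cG\to f_*(\cF\otimes f^*\cG)$ preserve colimits in $\cG$, so assume $\cG=u_\sharp\Lambda$. Working $\tau$-locally on $S$ and using (G), we may assume that $u$ is Kummer \'etale. Then $\cG$ is locally free of finite rank on the members of a stratification of $S$. We conclude by (B) and (C).

It suffices to check the last assertion for the three types of morphisms. For them, the natural transformation $u_\sharp\to u_!$ of \cite[Construction 4.2]{Par} is an isomorphism on sheaves \cite[Proposition 4.5]{Par}, and both functors preserve colimits.
\end{proof}

\section{Cells in the valuative space}
\label{cell}

The log \'etale topos of $X$ is coherent. Let $X^\val$ be the spectral space whose open subsets are the open subtopoi. For a locally closed subset $S\subset X^\val$, let $\Lambda_S$ be the extension by zero of the constant sheaf on the corresponding subtopos. We use the same notation for locally closed subsets of $X$, in either topology.

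For $a,b\in\Gamma(X,\ol{\cM}_X^\gp)$, let $\{a\leq b\}\subset X^\val$ be the open subset generated by the $U\in X_\letale$ on which $b-a$ lies in $\ol{\cM}_U$. Locally on $X$, it is represented by an open subscheme of a log blow-up, and $\{a\leq b\}\cup\{b\leq a\}=X^\val$. Thus every point of $X^\val$ defines a total preorder on $\Gamma(X,\ol{\cM}_X^\gp)$ that is compatible with addition. The complement $\{b<a\}$ of $\{a\leq b\}$ is closed.

\begin{df}
For $a,b\in\Gamma(X,\ol{\cM}_X)$, set
\[
\{a\ll b\}:=\bigcap_{m\geq0}\{ma<b\}.
\]
A \emph{cell} is a finite intersection of closed subsets of $X^\val$ of this form.
\end{df}

The class of cells contains $X^\val$ and is stable under intersections and inverse images. Note that $\{0\ll b\}$ is the inverse image of the closed subset of $X$ where $b$ is nonzero in $\ol{\cM}_X$.

Suppose that $X$ has a chart $P$. We regard elements of $P^\gp$ as linear forms on $N:=\Hom(P^\gp,\R)$, and we set $\sigma_P:=\Hom(P,\R_{\geq0})\subset N$. For a finite subset $A\subset P^\gp$, the hyperplanes $a=0$ with $a\in A$ subdivide $\sigma_P$. Let $X_A\to X$ be the associated log blow-up. These are cofinal among the pullbacks of log blow-ups of $\A_P$. A point $x\in X_A$ has a cone $\sigma_x:=\Hom(\ol{\cM}_{\ol{x}},\R_{\geq0})$, which belongs to the subdivision. For $C\subset N$, set
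\[
E_A(C):=\{x\in X_A:\sigma_x\cap C\neq\emptyset\},
\quad
E(C):=E_\emptyset(C).
\]
These subsets are closed, since they are unions of strata and specialization enlarges $\sigma_x$.

Suppose that $a_1,\ldots,a_n\in A$. Each $a_i$ has constant sign on each $\sigma_x$. Hence if $C=\{a_1>0,\ldots,a_n>0\}\subset N$, and $Z\subset X^\val$ is defined by the same inequalities, then
\begin{equation}
\label{cell.0}
\Lambda_Z\vert_{X_A}\simeq\kappa^*\Lambda_{E_A(C)}.
\end{equation}

\begin{lem}
\label{cell.1}
Let $C\subset N$ be convex, and let $p\colon X_A\to X$ be the projection. Then $p$ maps $E_A(C)$ into $E(C)$, and $\Lambda_{E(C)}\to p_*\Lambda_{E_A(C)}$ is an isomorphism in $\rD_\ket(X)$.
\end{lem}
\begin{proof}
The first assertion is clear. For the second, we add the elements of $A$ one at a time and work locally, so we may assume $A=\{a\}$. By (C), it suffices to consider the fiber over a geometric point $\ol{x}$ of $X$. If $a$ does not change sign on $\sigma_x$, then $p$ is an isomorphism over a neighborhood of $x$. Otherwise, set
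\[
\sigma_\pm:=\sigma_x\cap\{\pm a\geq0\},
\quad
\sigma_0:=\sigma_x\cap\{a=0\}.
\]
The fiber has exactly one point $x_\pm$ with cone $\sigma_\pm$ for each sign, and all its other points have cone $\sigma_0$.

If $C$ misses $\sigma_x$, then both sides vanish at $\ol{x}$. If $C$ meets $\sigma_0$, then $E_A(C)$ contains the whole fiber, and we conclude by (A). In the remaining case, convexity implies that $C$ meets exactly one of $\sigma_+$ and $\sigma_-$. Then $E_A(C)$ meets the fiber in the single point $x_\pm$. The morphism $x_\pm\to\ol{x}$ is an isomorphism on residue fields and on $\ol{\cM}^\gp$, so it induces an equivalence of Kummer \'etale topoi by (E).
\end{proof}

\begin{prop}
\label{cell.2}
For every cell $Z\subset X^\val$, there is a closed subset $E\subset X$ such that $\Lambda\to\kappa_*\Lambda_Z$ identifies $\kappa_*\Lambda_Z$ with $\Lambda_E$.
\end{prop}
\begin{proof}
The question is strict \'etale local. We may therefore assume that $X$ has a chart $P$ and $Z=\bigcap_i\{a_i\ll b_i\}$ with $a_i,b_i\in P$. Let $Z_m\subset X^\val$ and $C_m\subset N$ be defined by the inequalities $ma_i<b_i$. The $Z_m$ decrease and $\Lambda_Z=\colim_m\Lambda_{Z_m}$. By \eqref{cell.0}, (A), and Lemma \ref{cell.1}, we have $\kappa_*\Lambda_{Z_m}\simeq\Lambda_{E(C_m)}$. The decreasing sequence $E(C_m)$ is stationary, and $\kappa_*$ commutes with filtered colimits of sheaves by coherence.
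\end{proof}

\section{Log constructible complexes}
\label{lc}

In this section, $\tau=\letale$.

\begin{df}
\label{lc.1}
An object of $\rD_\letale(X)$ is \emph{geometric} if it lies in the thick subcategory generated by the $f_!\Lambda_Z$, where $f\colon Y\to X$ is separated of finite type and $Z\subset Y^\val$ is a cell. It is \emph{log constructible} if it becomes geometric on a log \'etale covering of $X$. We write $\rD^\lc(X)$ for the full subcategory of log constructible complexes.
\end{df}

By Lemma \ref{pre.2}, geometric complexes are stable under $f^*$ and $f_!$. They are stable under $\otimes$ too, because base change and the projection formula give
\[
f_!\Lambda_Z\otimes f'_!\Lambda_{Z'}\simeq(f\times_Xf')_!\Lambda_{Z''},
\]
where $Z''$ is the intersection of the inverse images of $Z$ and $Z'$.

The next lemma is a nilpotence argument of the kind used in \cite[\S3]{Mat}.

\begin{lem}
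\label{lc.2}
Let $u\colon U\to X$ be an elementary covering, and let $u_i\colon U^i\to X$ be its $i$-fold fiber power. After pullback along an \'etale covering of $B$, every $\cF\in\rD_\letale(X)$ lies in the thick subcategory generated by the $u_{i!}u_i^*\cF$ for $i\geq1$.
\end{lem}
\begin{proof}
The kernel $\cN$ of the surjection $u_\sharp\Lambda\to\Lambda$ is a flat sheaf. Let $\eta\colon\Lambda\to\cN[1]$ be the boundary morphism. By (D) and the quasi-compactness of $B$, some power $\eta^{\otimes m}\in H^m_\letale(X,\cN^{\otimes m})$ vanishes after pullback along an \'etale covering of $B$. Then $\Lambda$ is a retract of the fiber of $\eta^{\otimes m}$. This fiber is an iterated extension of the $u_\sharp\Lambda\otimes\cN^{\otimes i}[i]$ for $0\leq i<m$, so it lies in the thick subcategory generated by the $(u_\sharp\Lambda)^{\otimes i}$ for $i\geq1$. Now tensor with $\cF$, and use $(u_\sharp\Lambda)^{\otimes i}\otimes\cF\simeq u_{i\sharp}u_i^*\cF\simeq u_{i!}u_i^*\cF$.
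\end{proof}

\begin{prop}
\label{lc.3}
\textup{(1)} A complex is log constructible if and only if it becomes geometric after pullback along an \'etale covering of $B$.

\textup{(2)} The subcategories $\rD^\lc(X)$ are thick and stable under $f^*$, $f_!$, and $\otimes$.

\textup{(3)} If $\cF\in\rD_\ket(X)$ is constructible, then $\kappa^*\cF$ is log constructible.

\textup{(4)} If $\cF\in\rD^\lc(X)$, then $\epsilon_*\cF$ is a constructible complex on $\ul{X}$.
\end{prop}
\begin{proof}
Every covering is refined by an elementary one, so (1) follows from Lemma \ref{lc.2}. Then (2) follows from the corresponding properties of geometric complexes. Locally constant complexes with perfect values are log constructible by definition, so (3) follows from (B) and (2).

For (4), we may assume $\cF=f_!\Lambda_Z$ by (1). Proposition \ref{cell.2} gives
\[
\epsilon_*f_!\Lambda_Z\simeq\ul{f}_!\epsilon_*\Lambda_Z\simeq\ul{f}_!\epsilon_*\Lambda_E.
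\]
This is constructible by (E), applied to $E$, and the finiteness theorem for $\ul{f}_!$.
\end{proof}

We will need proper generators.

\begin{lem}
\label{lc.4}
Assume that $X$ has a chart $P$, and let $\cF\in\rD^\lc(X)$. After pullback along an \'etale covering of $B$, the complex $\cF$ lies in the thick subcategory generated by the $p_*\Lambda_Z$, where $p\colon Y\to X$ is proper and $Z\subset Y^\val$ is a cell.
\end{lem}
\begin{proof}
We may assume $\cF=f_!\Lambda_Z$ with $f\colon Y\to X$ separated. Applying Lemma \ref{lc.2} to a strict \'etale covering of $Y$, we may also assume that $f$ has a chart $P\to Q$ and that $Z$ is defined by elements of $Q$.

Choose a surjection $\N^r\to Q$, and let $\phi\colon P\oplus\N^r\to Q$ be the induced surjection. We obtain a morphism
\[
Y\to X\times\A_{\N^r}\subset W:=X\times(\P^1,0)^r.
\]
The elements of $P\oplus\N^r$ define global sections of $\ol{\cM}_W$. Write generators of $\ker\phi^\gp$ as $c_i^+-c_i^-$ with $c_i^\pm\in P\oplus\N^r$, and let $W'\to W$ be the log blow-up along the product of the ideals $(c_i^+,c_i^-)$. Over $X\times\A_{\N^r}$, the open subscheme of $W'$ where $c_i^+=c_i^-$ in $\ol{\cM}$ for all $i$ has the chart $(\phi^\gp)^{-1}(Q)$. The morphism $Y\to W$ lifts to this open subscheme. The lift is strict because $Q$ is the quotient of $(\phi^\gp)^{-1}(Q)$ by the group $\ker\phi^\gp$.

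By Nagata's theorem, $Y$ is open in some $\ol{Y}$ that is strict and proper over $W'$. Then $\ol{Y}$ is proper over $X$. Lifting the elements that define $Z$ to $\N^r$, we extend $Z$ to a cell $\ol{Z}$ of $\ol{Y}$. By (B), $f_!\Lambda_Z$ is the fiber of a morphism between the direct images of $\Lambda_{\ol{Z}}$ from $\ol{Y}$ and from $\ol{Y}-Y$.
\end{proof}

\section{Biduality and absolute purity}
\label{dual}

Assume that $B$ has a dimension function $\delta$. For a scheme $T$ of finite type over $B$ and $t\in T$ above $b\in B$, set $\delta(t):=\delta(b)+\operatorname{trdeg}(k(t)/k(b))$. Let $\delta(T)$ be the maximum of these integers, with $\delta(\emptyset)=-\infty$. The values $\delta(t)$ are bounded below independently of $T$, they drop strictly under specialization, and they do not increase under morphisms.

Gabber's duality theorem \cite[Exp.\ XVII, \S\S4--7]{ILO} provides complexes $K_T\in\rD_\et(T)$ with the following properties. The functor $\D_T$ is an involution of the category of constructible complexes. We have $f^!K_T\simeq K_{T'}$ for separated $f\colon T'\to T$. If $T$ is regular and connected, then $K_T\simeq\Lambda(\delta(T))[2\delta(T)]$.

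Define $K_X$ and $\D_X$ as in the introduction, in both topologies. Lemma \ref{pre.2} implies $f^!K_S\simeq K_X$ for separated $f\colon X\to S$, and hence
\begin{equation}
\label{dual.0}
\D_Sf_!\simeq f_*\D_X,
\quad
f^!\D_S\simeq\D_Xf^*.
\end{equation}
It also implies $u^*K_X\simeq K_U$ and $u^*\D_X\simeq\D_Uu^*$ for elementary $u\colon U\to X$.

We say that $\cF\in\rD_\tau(X)$ is \emph{admissible} if $\epsilon_*u^*\cF$ is constructible on $\ul{U}$ for every elementary $u\colon U\to X$.

\begin{prop}
\label{dual.1}
Log constructible complexes and constructible Kummer \'etale complexes are admissible. Admissible complexes are stable under $\D$ and $f_!$. If $\cF$ is admissible, then $\cF\to\D_X\D_X\cF$ is an isomorphism.
\end{prop}
\begin{proof}
The first assertion follows from Proposition \ref{lc.3} and (A). Stability under $f_!$ follows from base change along $u$ and $\epsilon_*f_!\simeq\ul{f}_!\epsilon_*$. Since $\epsilon$ is proper, \eqref{dual.0} gives
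\[
\epsilon_*u^*\D_X\cF\simeq\D_{\ul{U}}\epsilon_*u^*\cF,
\]
which proves stability under $\D$.

This isomorphism is adjoint to the pairing
\[
\epsilon_*u^*\cF\otimes\epsilon_*u^*\D_X\cF\to\epsilon_*K_U\to K_{\ul{U}}.
\]
The other adjoint of the same pairing is the composite
\[
\epsilon_*u^*\cF\to\epsilon_*u^*\D_X\D_X\cF\simeq\D_{\ul{U}}\epsilon_*u^*\D_X\cF.
\]
Hence $\epsilon_*u^*$ carries the biduality morphism of $\cF$ to that of $\epsilon_*u^*\cF$, which is an isomorphism by Gabber's theorem. The cone of $\cF\to\D_X\D_X\cF$ therefore has no cohomology on any elementary $U$. These generate the topos, so the cone is zero.
\end{proof}

The following lemma does not use $\delta$.

\begin{lem}
\label{dual.2}
Let $X$ be log regular with a chart $P$, let $\rho$ be a face of $\sigma_P$, and let $v$ be the inclusion of the open subscheme $\{x:\sigma_x\subset\rho\}$. Then for every subset $C\subset\rho$, we have $\Lambda_{E(C)}\simeq v_*v^*\Lambda_{E(C)}$ in $\rD_\ket(X)$.
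\end{lem}
\begin{proof}
For a face $\pi$ of $\sigma_P$, set $X_\pi:=\{x:\sigma_x\supset\pi\}$, and let $\iota\colon X_\pi^\circ\to X$ be the inclusion of the stratum $\{x:\sigma_x=\pi\}$. We claim that $\Lambda_{X_\pi}\simeq\iota_*\Lambda$.

We compute the stalk at a log geometric point above $\ol{x}\in X_\pi$. We may assume that $X$ is strictly local and $P=\ol{\cM}_{\ol{x}}$. Let $G$ be the face of $P$ on which $\pi$ vanishes. For $m$ invertible at $\ol{x}$, set $X_m:=X\times_{\A_P}\A_{\frac1mP}$. The stalk is
\[
\colim_mR\Gamma_\ket(X_\pi^\circ\times_XX_m,\Lambda)
\simeq
\colim_mR\Gamma_\et(\ul{X_\pi^\circ\times_XX_m},\Lambda),
\]
because the sheaves $R^q\epsilon_*\Lambda$ with $q>0$ vanish in the colimit by (E). Let $X'$ be the scheme $\ul{X_\pi}$ with the log structure given by $G$. It is log regular \cite[Proposition 7.2]{Kat}, and $X'^\triv=\ul{X_\pi^\circ}$. The elements of $\frac1mP-\frac1mG$ are nilpotent on $X_\pi\times_XX_m$. Hence this scheme agrees, up to nilpotents, with the underlying scheme of $X'\times_{\A_G}\A_{\frac1mG}$. So the above colimit is also the stalk of the direct image of $\Lambda$ along $X'^\triv\to X'$. It equals $\Lambda$ by (F), which proves the claim.

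If $\pi\subset\rho$, then $\iota$ factors through $v$, so $\Lambda_{X_\pi}\simeq v_*v^*\Lambda_{X_\pi}$. The subset $E(C)$ is a finite union of $X_\pi$ with $\pi\subset\rho$, and such subsets are stable under intersection. The Mayer--Vietoris sequence for closed subsets finishes the proof.
\end{proof}

\begin{thm}
\label{dual.3}
\textup{(1)} Let $X$ be connected and log regular. Then in both topologies,
\[
K_X\simeq\Lambda_{X^\triv}(\delta(X))[2\delta(X)].
\]

\textup{(2)} Theorem \textup{\ref{intro.1}(3)} holds.
\end{thm}
\begin{proof}
(1) The scheme $X^\triv$ is regular and connected. By \eqref{dual.0} and (F), we have $\D_X\Lambda_{X^\triv}\simeq\Lambda(\delta(X))[2\delta(X)]$. Apply $\D_X$ and use Proposition \ref{dual.1}.

(2) Since $\cG$ is dualizable, $f^!\cG\simeq f^!\Lambda\otimes f^*\cG$. So assume $\cG=\Lambda$. Let $v\colon V:=f^{-1}(S^\triv)\to X$ be the inclusion, and note that $X^\triv\subset V$. By (1) and \eqref{dual.0},
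\[
f^!\Lambda(\delta(S))[2\delta(S)]
\simeq f^!\D_S\Lambda_{S^\triv}
\simeq\D_Xv_\sharp\Lambda
\simeq v_*K_V
\simeq v_*v^*\Lambda_{X^\triv}(\delta(X))[2\delta(X)].
\]
We have $V\cap(X-\partial_SX)=X^\triv$. It thus remains to show that $\Lambda_{X-\partial_SX}\to v_*v^*\Lambda_{X-\partial_SX}$ is an isomorphism.

This is a local question, so assume that $f$ has a chart $P\to Q$. Let $\rho$ be the face of $\sigma_Q$ on which $P$ vanishes. Then $V=\{x:\sigma_x\subset\rho\}$, and $f$ is vertical at $x$ if and only if $\sigma_x\cap\rho=\{0\}$. Hence $X=E(\{0\})$ and $\partial_SX=E(\rho-\{0\})$. Apply Lemma \ref{dual.2} to these two closed subsets.
\end{proof}

\section{Purity in the valuative space}
\label{pur}

From now until the end of \S\ref{fin}, we take $\tau=\letale$.

Let $X$ be log regular with a chart $\N^r$. Let $t_1,\ldots,t_r$ be the standard basis of $\N^r$, and set $t_0:=0$. At a point of $X^\val$, the relation ``$t_i\leq kt_j$ for some $k$'' is a total preorder on $\{0,\ldots,r\}$, and its negation is $t_j\ll t_i$. Thus the point determines an ordered partition $\alpha=(I_0,\ldots,I_s)$ of $\{0,\ldots,r\}$ with $0\in I_0$. Let $S_\alpha$ be the set of points with partition $\alpha$. Then $S_\alpha=Z_\alpha\cap O_\alpha$, where
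\begin{align*}
Z_\alpha&:=\{t_i\ll t_j\text{ whenever $i\in I_p$, $j\in I_q$, and $p<q$}\},
\\
O_\alpha&:=\bigcup_{k\geq1}O_k,
\quad
O_k:=\{t_i\leq kt_j\text{ whenever $i$ and $j$ lie in the same block}\}.
\end{align*}
The subset $O_\alpha$ is open, though in general not quasi-compact. The cell $Z_\alpha$ is the union of the $S_\beta$ for which $\beta$ is obtained from $\alpha$ by splitting blocks into consecutive blocks.

\begin{prop}
\label{pur.1}
Let $\iota_\alpha$ be the inclusion of the subtopos $S_\alpha$. Then $\Lambda_{Z_\alpha}\simeq\iota_{\alpha*}\Lambda$.
\end{prop}
\begin{proof}
Write $Z_\alpha=\bigcap_mZ_m$, where $Z_m$ is defined by the inequalities $mt_i<t_j$ for the pairs $(i,j)$ occurring in $Z_\alpha$. Let $C_m$ and $D_k$ be the convex subsets of $N=\R^r$ defined by the same inequalities as $Z_m$ and $O_k$. Inside $\R^r_{\geq0}$, the $C_m$ decrease and the $D_k$ increase.

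Step 1. \emph{If a polyhedral cone $\pi\subset\R^r_{\geq0}$ meets every $C_m$, then there is $k$ such that $\pi$ meets every $C_m\cap D_k$.}
For $1\leq p\leq s$, let $\pi_p$ be the face of $\pi$ on which $t_i=0$ for all $i\in I_{<p}:=I_0\cup\cdots\cup I_{p-1}$. Suppose that $t_j$ vanishes on $\pi_p$ for some $j\in I_p$. Checking on the finitely many generators of $\pi$, we find $c$ such that $t_j\leq c\sum_{i\in I_{<p}}t_i$ on $\pi$. Then $\pi$ misses $C_m$ for large $m$, a contradiction.

Hence, if $w_p$ is in the relative interior of $\pi_p$, then $t_j(w_p)>0$ for all $j\in I_p$. Set $w(\lambda):=\sum_{p=1}^s\lambda^pw_p$, which lies in $\pi$ for $\lambda>0$. The polynomial $t_j(w(\lambda))$ is zero if $j\in I_0$. If $j\in I_p$ with $p\geq1$, it has degree $p$ and positive leading coefficient. Choose $k$ larger than all ratios of these leading coefficients. Then for every $m$, we have $w(\lambda)\in C_m\cap D_k$ for large $\lambda$.

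Step 2. \emph{Cohomology of the approximations.}
Let $V\to X$ be log \'etale with a chart $\N^r\to Q$ such that $\Z^r\to Q^\gp$ is injective with finite cokernel. Such $V$ are log regular, they generate the topos, and $\sigma_Q\subset\R^r_{\geq0}$. We form the subsets $E(-)$ and $E_A(-)$ with respect to $V$.

Fix $m$ and $k$, and let $A$ be the set of linear forms defining $C_m$ and $D_k$. Then $V\cap O_k$ is represented by the open subscheme $V_k:=\{x\in V_A:\sigma_x\subset D_k\}$. On $V_k$, the subsets $E_A(C_m)$ and $E_A(C_m\cap D_k)$ coincide. Every cone of the subdivision meets $D_k$ in a face, so Lemma \ref{dual.2} applies on each toric chart of $V_A$. Together with \eqref{cell.0}, (A), and Lemma \ref{cell.1}, it gives
\[
R\Gamma_\letale(V\cap O_k,\Lambda_{Z_m})
\simeq R\Gamma_\ket(E_A(C_m\cap D_k),\Lambda)
\simeq R\Gamma_\ket(E(C_m\cap D_k),\Lambda).
\]
Similarly, $R\Gamma_\letale(V,\Lambda_{Z_m})\simeq R\Gamma_\ket(E(C_m),\Lambda)$. All these isomorphisms are pullback maps for constant sheaves. Hence they identify the restriction
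\begin{equation}
\label{pur.1.1}
R\Gamma_\letale(V,\Lambda_{Z_m})\to R\Gamma_\letale(V\cap O_k,\Lambda_{Z_m})
\end{equation}
with the restriction from $E(C_m)$ to $E(C_m\cap D_k)$.

Step 3. \emph{Passage to the limit.}
Apply Step 1 to the finitely many faces of $\sigma_Q$. We obtain $m_0$ and $k_0$ such that $E(C_m\cap D_k)=E(C_m)$ for all $m\geq m_0$ and $k\geq k_0$. Then \eqref{pur.1.1} is an isomorphism in this range. Since $V$ and $V\cap O_k$ are coherent, we may take the colimit over $m$ and replace $Z_m$ by $Z_\alpha$. Taking next the limit over $k$, we get
\[
R\Gamma_\letale(V,\Lambda_{Z_\alpha})\simeq R\Gamma_\letale(V\cap O_\alpha,\Lambda_{Z_\alpha})=R\Gamma_\letale(V,\iota_{\alpha*}\Lambda).
\qedhere
\]
\end{proof}

\begin{prop}
\label{pur.2}
If $X$ is log regular and $Z\subset X^\val$ is a cell, then $\D_X\Lambda_Z$ is log constructible.
\end{prop}
\begin{proof}
The question is local for elementary coverings. By toric resolution of singularities, we may assume that $X$ is connected with a chart $\N^r$ and that $Z$ is defined by elements of $\N^r$. For $a,b\in\N^r$, the relation $a\ll b$ at a point depends only on the highest blocks meeting the supports of $a$ and $b$. Hence $Z$ is a union of strata $S_\beta$. By Proposition \ref{pur.1},
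\begin{equation}
\label{pur.2.1}
\ul{\Hom}(\Lambda_Z,\Lambda_{Z_\alpha})
\simeq\iota_{\alpha*}\ul{\Hom}(\iota_\alpha^*\Lambda_Z,\Lambda)
\simeq
\begin{cases}
\Lambda_{Z_\alpha}&\text{if $S_\alpha\subset Z$},\\
0&\text{otherwise}.
\end{cases}
\end{equation}

The sheaf $\Lambda_{Z_\alpha}$ has a finite filtration, by the number of blocks, whose graded pieces are $\Lambda_{S_\alpha}$ and direct sums of $\Lambda_{S_\beta}$ with $\beta$ strictly finer than $\alpha$. By descending induction on the number of blocks, every $\Lambda_{S_\alpha}$ lies in the thick subcategory generated by the $\Lambda_{Z_\beta}$. For the partition with one block, $\Lambda_{S_\alpha}=\Lambda_{X^\triv}$. This is $K_X$ up to a twist and a shift by Theorem \ref{dual.3}(1). We conclude by \eqref{pur.2.1}.
\end{proof}

\begin{rmk}
Let $B$ be the spectrum of a field with $\delta=0$, and let $X=B\times\A_{\N^2}$. The sheaf $\Lambda_{X^\triv}$ has a resolution whose term in degree $s$ is the sum of the $\Lambda_{Z_\alpha}$ over the partitions with $s+1$ blocks. Applying \eqref{pur.2.1} to the origin, we find that the log point $\pt_{\N^2}$ has the dualizing complex $\Lambda_S(2)[3]$, where $S$ is the complement of $\{t_1\ll t_2\}\cup\{t_2\ll t_1\}$. Thus the relation $\ll$ already occurs in the dualizing complex of a point.
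\end{rmk}

Uniformization will make the underlying scheme regular, but it will not make the log structure regular. The next result bridges this gap.

\begin{prop}
\label{pur.3}
Let $W$ have a chart $P$, and let $Z\subset W^\val$ be a cell defined by elements of $P$. Assume that $\ul{W}$ is regular and connected. Let $H\subset\ul{W}$ be a strict normal crossings divisor, possibly empty, such that the image in $\cO_W$ of each element of $P$ is either zero or invertible on $U:=W-H$. Then $j_*\D_U(\Lambda_Z\vert_U)$ is log constructible, where $j\colon U\to W$ is the inclusion.
\end{prop}
\begin{proof}
Working Zariski locally, we may assume that the irreducible components of $H$ have equations $x_1,\ldots,x_r$. The elements of $P$ with nonzero image in $\cO_W$ form a face $G$. The monoid $\ol{P}:=P/G$ is sharp and fs, so $\ol{P}^\gp$ is free and there is a retraction $P^\gp\to G^\gp$. Hence $G\to\Gamma(U,\cO^\times)$ extends to a homomorphism $\phi\colon P\to\Gamma(U,\cO^\times)$.

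Choose a homomorphism $\lambda\colon\ol{P}\to\N$ that is positive on nonzero elements, and multiply $\phi(p)$ by $(x_1\cdots x_r)^{n\lambda(\ol{p})}$. This does not change $\phi$ on $G$. For large $n$, every $\phi(p)$ becomes regular on $\ul{W}$. So we may assume that $\phi$ takes values in the divisorial log structure of $(\ul{W},H)$.

Consider the log regular scheme
\[
R:=(\ul{W},H)\times\A_{\ol{P}},
\]
and let $i\colon Y\to R$ be the strict closed immersion given by the origin of $\A_{\ol{P}}$. We have a homomorphism $\psi\colon P\to\Gamma(R,\cM_R)$ sending $p$ to $(\phi(p),\ol{p})$. The image of $\psi(p)$ in $\cO_Y=\cO_W$ is $\phi(p)$ if $p\in G$ and zero otherwise, so it agrees with the image of $p$. Hence $\psi$ defines a morphism $g\colon Y\to W$ such that $\ul{g}$ is the identity. In particular, $g$ is proper. Over $U$, it is an isomorphism, because it induces the identity of $\ol{P}$ on characteristic monoids. We thus obtain a strict immersion $\iota\colon U\to R$ with $j_*\simeq g_*i^*\iota_*$.

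Let $Z_1\subset R^\val$ be the cell defined by the images under $\psi$ of the relations defining $Z$, together with $0\ll\ol{p}$ for the nonzero members $\ol{p}$ of a finite generating set of $\ol{P}$. Let $Z_2\subset Z_1$ be defined by the additional relation $0\ll h$, where $h$ is the class of $x_1\cdots x_r$ in $\ol{\cM}_R$. Then $\iota_!(\Lambda_Z\vert_U)\simeq\Lambda_{Z_1-Z_2}$. By \eqref{dual.0} and Proposition \ref{pur.2},
\[
\iota_*\D_U(\Lambda_Z\vert_U)\simeq\D_R\Lambda_{Z_1-Z_2}
\]
is log constructible. Now apply $g_*i^*$ and use Proposition \ref{lc.3}(2).
\end{proof}

\section{Stability under duality}
\label{fin}

We use Gabber's prime-to-$\ell$ uniformization theorem in the following form, which combines \cite[Exp.\ IX, Th\'eor\`eme 1.1]{ILO} and \cite[Exp.\ II, Th\'eor\`eme 3.2.1]{ILO}. Let $T$ be an integral quasi-excellent noetherian scheme, let $U_0\subset T$ be a dense open subscheme, and let $\ell$ be a prime invertible on $T$. Then there are morphisms of finite type
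\begin{equation}
\label{fin.0}
T''\xrightarrow{\pi}T'\xrightarrow{q}T,
\quad
T''\xrightarrow{h}W\xrightarrow{w}T,
\quad
q\pi=wh,
\end{equation}
with the following properties. The scheme $T'$ is integral, and $q$ is proper, surjective, and generically finite of degree prime to $\ell$. The morphism $\pi$ is a Nisnevich covering. The scheme $W$ is regular, and each of its components is dominant and generically finite over $T$. Finally, $w^{-1}(T-U_0)$ is the support of a strict normal crossings divisor.

\begin{thm}
\label{fin.1}
For every $X\in\lSch_B$, the functor $\D_X$ preserves log constructible complexes.
\end{thm}
\begin{proof}
Step 1. \emph{Reductions.}
Decomposing $\Lambda$ as a product, we may assume that it is killed by a power of a prime $\ell$ invertible on $B$. The question is local on $X$. By Lemma \ref{lc.4} and \eqref{dual.0}, it suffices to treat $\Lambda_Z$ for a cell $Z$. Localizing again, we may assume that $X$ has a chart $P$ and that $Z$ is defined by elements of $P$.

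We equip every scheme $T$ of finite type over $\ul{X}$ with the log structure pulled back from $X$, and we set
\[
\Phi(T):=\D_T(\Lambda_Z\vert_T).
\]
We prove that $\Phi(T)$ is log constructible by induction on $d:=\delta(T)$, starting with the empty scheme. For a dense open immersion $j\colon U\to T$ with closed complement $i$, \eqref{dual.0} gives a fiber sequence
\[
i_*\Phi(T-U)\to\Phi(T)\to j_*\Phi(U).
\]
Since $\delta(T-U)<d$, the induction hypothesis yields the following.
\begin{enumerate}
\item[($*$)] If $\delta(T)\leq d$ and $U\subset T$ is open and dense, then the fiber of $\Phi(T)\to j_*\Phi(U)$ is log constructible.
\end{enumerate}
Taking for $U$ a disjoint union of dense open subsets of the irreducible components, we reduce to the case where $T$ is integral.

For an integer $e\leq d$, consider the following statement.
\begin{enumerate}
\item[(C$_e$)] For every integral $T$ with $\delta(T)=d$, there is a closed subset $E\subset T$ with $\delta(E)\leq e$ such that $\Phi(T)$ is log constructible on $T-E$.
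\end{enumerate}
The statement (C$_d$) is trivial. For sufficiently small $e$, the subset $E$ is empty. So it suffices to show that (C$_e$) implies (C$_{e-1}$).

Step 2. \emph{Uniformization.}
Let $T$ be integral with $\delta(T)=d$. Choose a dense open subscheme $U_0\subset T$ on which each element of $P$ is zero or invertible, and choose morphisms as in \eqref{fin.0}. By Proposition \ref{pur.3} and ($*$), the complex $\Phi(W)$ is log constructible.

By (C$_e$), there is a reduced closed subscheme $E'\subset T'$ with $\delta(E')\leq e$ outside which $\Phi(T')$ is log constructible. Since $\pi$ is a Nisnevich covering, it has a section over a dense open subscheme $E'_0$ of $E'$. The closed subset $q(E'-E'_0)$ of $T$ satisfies $\delta\leq e-1$. We remove it from $T$ and remove its inverse images from the other schemes. The closed immersion $i\colon E'\to T'$ then lifts to a morphism $s\colon E'\to T''$. It remains to show that $\Phi(T)$ is now log constructible.

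Choose a dense open subscheme $U\subset U_0$ over which $T'$ and each component of $W$ is a finite universal homeomorphism followed by a finite \'etale morphism. For a $T$-scheme $R$ of finite type, let $j_R\colon R_U\to R$ be the inclusion, and set
\[
J(R):=j_{R*}(\Phi(U)\vert_{R_U}).
\]
For a $T$-morphism $R'\to R$, we have a base change morphism $J(R)\vert_{R'}\to J(R')$. These morphisms are compatible with composition, and they are isomorphisms for \'etale $R'\to R$.

For $R=T'$ and $R=W$, the exceptional and ordinary inverse images along $R_U\to U$ agree by (A) and Lemma \ref{pre.2}. Hence $\Phi(U)\vert_{R_U}\simeq\Phi(R_U)$. By ($*$), the complex $J(W)$ is log constructible, the complex $J(T')$ is log constructible outside $E'$, and it suffices to show that $J(T)$ is log constructible.

Step 3. \emph{A retraction.}
Consider the morphisms
\[
J(T)\xrightarrow{\alpha}q_*J(T')\xrightarrow{\beta}q_*i_*i^*J(T').
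\]
The morphism $\alpha$ is obtained by applying $j_{T*}$ to $\Phi(U)\to q_{U*}q_U^*\Phi(U)$. It has a left inverse, given by a multiple of the trace, because the \'etale part of $q_U$ has degree prime to $\ell$. The fiber of $\beta$ is the direct image with proper supports of $J(T')\vert_{T'-E'}$, so it is log constructible.

Since $i=\pi s$ and $q\pi=wh$, the base change morphism $i^*q^*J(T)\to i^*J(T')$ factors as
\[
s^*h^*w^*J(T)\to s^*h^*J(W)\to s^*J(T'')\simeq i^*J(T').
\]
By adjunction, $\beta\alpha$ factors through $\cG:=q_*i_*s^*h^*J(W)$. This complex is log constructible because $qi$ is proper. It follows that $\alpha$ factors through the fiber product of $q_*J(T')$ and $\cG$ over $q_*i_*i^*J(T')$. That fiber product is an extension of $\cG$ by the fiber of $\beta$, so it is log constructible. Since $\alpha$ has a left inverse, $J(T)$ is a retract of it.
\end{proof}

\section{Proofs of Theorems \ref{intro.1} and \ref{intro.2}}
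\label{proof}

\begin{proof}[Proof of Theorem \ref{intro.2}]
(1) This follows from Definition \ref{lc.1} and Proposition \ref{lc.3}(3),(4).

(3) Combine Theorem \ref{fin.1}, Proposition \ref{dual.1}, and \eqref{dual.0}.

(2) The question is \'etale local on $B$, so we may assume that $B$ has a dimension function \cite[Exp.\ XIV, Th\'eor\`eme 2.3.1]{ILO}. Stability under $f^*$, $f_!$, and $\otimes$ is Proposition \ref{lc.3}(2). For log constructible $\cF$ and $\cG$ and separated $f$, part (3) gives
\[
f_*\cF\simeq\D f_!\D\cF,
\quad
f^!\cG\simeq\D f^*\D\cG,
\quad
\ul{\Hom}(\cF,\cG)\simeq\D(\cF\otimes\D\cG).
\]
These complexes are therefore log constructible. For non-separated $f$, apply the Mayer--Vietoris sequence for a finite affine covering of the source.

(4) Let $\cC$ be another such system. By Proposition \ref{lc.3}(1), it suffices to show $\Lambda_{\{a\ll b\}}\in\cC(X)$ for all $X$, $a$, and $b$. We may assume that $a$ and $b$ lift to $\cM_X$. Stratifying $B$ and using (B), we may also assume that $X\to B$ factors through a regular locally closed subscheme $B_0$. Then our sheaf is a pullback of $\Lambda_{\{t_1\ll t_2\}}$ on the log regular scheme $B_0\times\A_{\N^2}$. For $\alpha=(\{0,1\},\{2\})$, we have $Z_\alpha=\{t_1\ll t_2\}$, and $S_\alpha$ is the log \'etale topos of the locally closed subscheme where the first coordinate is invertible and the second vanishes. By Proposition \ref{pur.1}, $\Lambda_{Z_\alpha}$ is the direct image of $\Lambda$ from this subscheme, so it belongs to $\cC$.
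\end{proof}

To return to the Kummer \'etale topology, we need a case of Nakayama's finiteness theorem \cite[5.5]{Nak1}. We include a proof.

\begin{lem}
\label{proof.1}
If $f\colon Y\to X$ is proper and exact, then $f_*\Lambda\in\rD_\ket(X)$ is constructible.
\end{lem}
\begin{proof}
By (C) and noetherian induction, we may assume that $X$ is integral, and it suffices to prove the claim on some nonempty Kummer \'etale $X$-scheme. So assume that $X$ has a chart $P$ with $\ol{\cM}_X$ constant of value $P$. Let $p$ be the characteristic exponent of the function field of $X$.

By exactness, $f^{-1}\ol{\cM}_X^\gp\to\ol{\cM}_Y^\gp$ is injective. Let $L$ be its cokernel. Choose $m$ prime to $p$ that kills the prime-to-$p$ torsion of all stalks of $L$, and shrink $X$ so that $m$ is invertible. Pullback along $\A_{\frac1mP}\to\A_P$ replaces each stalk of $L$ by its quotient by the $m$-torsion. Thus we may assume that $L$ has only $p$-power torsion.

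Factor $f$ as $Y\xrightarrow{g}\ul{Y}\times_{\ul{X}}X\xrightarrow{h}X$. For a geometric point $\ol{y}$ of $Y$, the homomorphism $I_{\ol{y}}\to I_{f(\ol{y})}$ is now surjective, with kernel $I:=\Hom(L_{\ol{y}},\widehat{\Z}'(1))$. By (C) and (E), the morphism $\epsilon^*R^q\epsilon_{Y*}\Lambda\to R^qg_*\Lambda$ is given on stalks by the restriction $H^q(I_{\ol{y}},\Lambda)\to H^q(I,\Lambda)$. Hence
\[
R^qg_*\Lambda\simeq\epsilon^*\cG_q,
\quad
\cG_q:={\textstyle\bigwedge^q_\Lambda}(L\otimes\Lambda)(-q).
\]
The sheaves $\cG_q$ on $\ul{Y}$ are constructible and flat, and they vanish for large $q$. Finally, $h_*\epsilon^*\cG_q\simeq\epsilon^*\ul{f}_*\cG_q$ by (C), and this is constructible.
\end{proof}

\begin{prop}
\label{proof.2}
Let $S$ have a chart $P$, and let $\cF\in\rD^\lc(S)$. Then there is a finite subset $A\subset P^\gp$ such that $\kappa_*(\cF\vert_U)\in\rD_\ket(U)$ is constructible for every log \'etale $U\to S_A$.
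\end{prop}
\begin{proof}
The conclusion is preserved when $A$ is enlarged. Hence it is \'etale local on $B$, and the complexes satisfying it form a thick subcategory. By Lemma \ref{lc.4}, we may assume $\cF=p_*\Lambda_Z$ with $p\colon Y\to S$ proper. By (G), we can choose $A$ such that $p$ becomes exact over $S_A$. Then $p_U\colon Y\times_SU\to U$ is exact, and Proposition \ref{cell.2} gives
\[
\kappa_*(\cF\vert_U)\simeq p_{U*}\kappa_*(\Lambda_Z\vert_{Y\times_SU})\simeq p_{U*}\Lambda_E
\]
for a closed subset $E$ of $Y\times_SU$. Apply Lemma \ref{proof.1} to $E\to U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro.1}]
(1) This is part of Proposition \ref{dual.1}.

(2) By (1) and \eqref{dual.0}, we have $f^!\cG\simeq f^!\D\D\cG\simeq\D f^*\D\cG$ and $f_*\cF\simeq\D f_!\D\cF$. The complex $f_!\D\cF$ is admissible by Proposition \ref{dual.1}, so it satisfies biduality. Hence $\D f_*\cF\simeq f_!\D\cF$.

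(3) This is Theorem \ref{dual.3}(2).

(4) By Theorem \ref{intro.2}, the log \'etale complexes
\[
f_*\kappa^*\cF,
\quad
\ul{\Hom}(\kappa^*\cG,\kappa^*\cH),
\quad
\D_S\kappa^*\cG
\]
are log constructible. Their formation commutes with restriction to any log blow-up $S'$. We claim that $\kappa_*$ on $S'$ carries them to the three complexes in the statement. For the first two, this follows from adjunction and $\kappa_*\kappa^*\simeq\id$. For the third, we also use that $\kappa_*$ carries the log \'etale dualizing complex to the Kummer \'etale one, which follows from $\epsilon_*\kappa^*\simeq\epsilon_*$ by taking right adjoints. Proposition \ref{proof.2} finishes the proof.

(5) Let $B=\Spec k$ and $X:=B\times\A_{\N^2}$, with coordinates $x$ and $y$. Let $\iota\colon U\to X$ be the strict immersion of $\{x=y\neq0\}$. For $m$ invertible in $k$, let $X_m$ be the strict localization of $\Spec k[x^{1/m},y^{1/m}]$ at the origin. Then $U\times_XX_m$ is the disjoint union of the punctured traits $x^{1/m}=\zeta y^{1/m}$ for $\zeta\in\mu_m$. Each of them has cohomology $\Lambda$ in degree $0$ and $\Lambda(-1)$ in degree $1$, and the transition map from $m$ to $mm'$ multiplies the latter by $m'$.

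Hence the stalk of $\iota_*\Lambda$ at the origin is the space $M$ of locally constant functions $\widehat{\Z}'(1)\to\Lambda$, placed in degree $0$. The inertia group $\widehat{\Z}'(1)^2$ acts on it by translation through the difference of the two coordinates. Since $M$ is infinite dimensional, neither $\iota_*\Lambda$ nor $\D_X\iota_!\Lambda\simeq\iota_*K_U$ is constructible.

Now let $i\colon\pt_{\N^2}\to X$ be the inclusion of the origin, and consider
\[
\cF:=\epsilon_*i^*(\iota_*\Lambda\otimes\iota_*\Lambda)\in\rD_\ket(\Spec k).
\]
The morphisms $\iota$, $i$, and $\epsilon$ are exact. So $\cF$ belongs to every system that contains $\Lambda$ and is stable under the operations in the statement. The space $H^0(\cF)$ consists of the locally constant functions on $\widehat{\Z}'(1)^2$ that are invariant under diagonal translation. It is infinite dimensional, so $\cF$ does not satisfy biduality.
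\end{proof}

\end{document}
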